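\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nb}{\bar\nabla}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\begin{document}

\begin{center}
{\large\bf Locally symmetric almost K\"ahler manifolds\\
and the Goldberg conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
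\end{center}
\bigskip

{\footnotesize\sl
\noindent{\bf Abstract} -- We prove the Goldberg conjecture for locally
homogeneous metrics, in every dimension and without assuming any
invariance of the almost complex structure. For this we show that a
complete locally symmetric almost K\"ahler manifold of finite volume is
K\"ahler; a theorem of B\"ohm and Lafuente then gives the general case.
More precisely, an almost K\"ahler structure on a complete manifold of
finite volume is parallel along every symmetric de Rham factor. The
isotropy representation disposes of all factors except the real, complex
and quaternionic hyperbolic spaces. For these three families, two
computations of the curvature of the image of the Nijenhuis tensor give
opposite signs.}
\bigskip

\section{Introduction}

An almost Hermitian manifold $(M,g,J)$ is called almost K\"ahler (AK in
what follows) when its K\"ahler form $\omega=g(J\cdot,\cdot)$ is closed.
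It is strictly AK when, in addition, $J$ is not parallel.

Goldberg conjectured in 1969 that a compact Einstein AK manifold is
K\"ahler \cite{go}. Sekigawa proved this when the scalar curvature is
non-negative \cite{se}. The negative case has resisted (see the survey
\cite{ad}).

The classical negative Einstein manifolds are the quotients of symmetric
spaces. This leads to the question of whether a compact locally symmetric
space can be strictly AK. For constant curvature the answer is no, even
locally: this is due to Olszak in dimension at least 8 \cite{ol}, and to
Blair, Oguro and Armstrong in the remaining dimensions \cite{bl,og,ar2}.
Murakoshi, Oguro and Sekigawa answered the question negatively in
dimension 4 \cite{mos}. In general, however, there is no local obstruction.
Oguro and Sekigawa found a strictly AK structure on $\RR H^3\times\RR$
\cite{os}. Apostolov, Dr\u aghici and Moroianu, studying AK structures
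that commute with a K\"ahler one, found Einstein examples on Hermitian
symmetric spaces of higher rank \cite{adm}. We refer to \cite{adm,ad} for
the case of such commuting structures on compact quotients. To our
knowledge, the general question has remained open in every dimension
above 4.

We answer it here, and deduce the locally homogeneous case of the
conjecture. In the statements below, homogeneity and symmetry are
conditions on $g$ alone.

\begin{theo}\label{goldberg}
A compact AK manifold whose metric is Einstein and locally homogeneous is
K\"ahler.
\end{theo}

\begin{theo}\label{symmetric}
A complete locally symmetric AK manifold of finite volume is K\"ahler. Its
universal cover is thus a Hermitian symmetric space, possibly with a flat
factor.
\end{theo}

Theorem \ref{symmetric} is the case $Y=\{\mathrm{pt}\}$ of the next
result, in which the curvature of $Y$ is arbitrary.

\begin{theo}\label{factor}
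Let $(M,g,J)$ be a complete AK manifold of finite volume whose universal
cover is a Riemannian product $X\times Y$, with $X$ symmetric. Then
$\nabla_UJ=0$ for every vector $U$ tangent to $X$.
\end{theo}

The examples of \cite{os,adm} show that the hypothesis on the volume cannot
be dropped. It is superfluous for the complex hyperbolic space, which has
no strictly AK structure even locally (Proposition \ref{local}). We make no
claim about the conjecture for general Einstein metrics.

The problem and the outline of the proof have analogues in Butruille's classification of homogeneous nearly
K\"ahler manifolds \cite{bu}. There the structure comes from a Killing
spinor, a solution of a linear equation attached to the metric, and so its
invariance can be proved instead of assumed. Comparing the isotropy with
$\nabla\omega$ then leaves a short list of spaces, which are treated one at
a time. Here the linear equation is $\Delta\omega=0$. Its solutions need
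not be invariant, but it is also satisfied by each component of $\omega$
under the isotropy group. An identity of Gray \cite{gr} then shows that an
ideal of the isotropy algebra preserves $J$ as soon as the corresponding
component is parallel.

In Section 2 we carry out this reduction and draw up the list of the
remaining spaces, all of rank one. Section 3 is a local study of the case
where $J$ belongs to the isotropy algebra. In Sections 4 and 5 we bring the
real, quaternionic and complex hyperbolic spaces back to that case.
Section 6 collects the results and passes to locally homogeneous metrics.

\section{Preliminaries}

Manifolds are connected and structures are smooth. We identify a
skew-symmetric endomorphism $a$ of the tangent bundle $T$ with the 2-form
$g(a\cdot,\cdot)$, so that $J$ corresponds to $\omega$. The scalar product
is $\la a,b\ra=-\frac12\tr(ab)$, and $\la a,U\wedge V\ra=g(aU,V)$. Tensors
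are extended complex linearly. The curvature operator is
\[
\cR(U\wedge V)=R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}.
\]
With this sign, $\cR\le0$ on a symmetric space of compact type. On a
symmetric space of non-compact type, $\cR\ge0$, and the image of $\cR$ is
the isotropy algebra $\fk\subset\fso(T)$, which is also the holonomy
algebra. Since $\cR$ is $\fk$-equivariant, it is a positive constant on
each simple ideal of $\fk$.

Let $(M^{2n},g,J)$ be AK. Write $\fso(T)=\fu\oplus\fm$, where the elements
of $\fu$ commute with $J$ and those of $\fm$ anticommute with it. Put
\[
\tau_U=\tfrac12J\nabla_UJ\in\fm,\qquad \nb=\nabla-\tau .
\]
The connection $\nb$ preserves $g$ and $J$. As is well known, $d\omega=0$
implies that the tensor $g(\tau_UV,Z)$ has type $(3,0)+(0,3)$ and zero
cyclic sum. In particular
\begin{equation}\label{type}
\tau_{JU}=-J\tau_U,\qquad \nabla_UJ=2\tau_{JU}.
\end{equation}
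Let $\tau^*:\fso(T)\to T$ be the adjoint of $\tau$. The vanishing of the
cyclic sum says that the torsion $\tau_VU-\tau_UV$ of $\nb$ equals
$\tau^*(U\wedge V)$; this is a multiple of the Nijenhuis tensor. If
$\bar R$ is the curvature of $\nb$, it follows that
\begin{align}
R(U,V)_\fu&=\bar R(U,V)+[\tau_U,\tau_V],\label{Ru}\\
R(U,V)_\fm&=(\nb_U\tau)_V-(\nb_V\tau)_U+\tau\tau^*(U\wedge V).\label{Rm}
\end{align}
Pair (\ref{Rm}) with $\alpha\in\Lambda^2T^{1,0}$. Both
$\la\tau_V,\alpha\ra$ and $\la(\nb_U\tau)_V,\alpha\ra$ vanish when
$V\in T^{0,1}$. We obtain, for $A,B\in T^{1,0}$,
\begin{align}
\la\cR\bar\alpha,\alpha\ra&=|\tau^*\alpha|^2,\label{gray}\\
\la\cR(\bar A\wedge B),\alpha\ra&=\la(\nb_{\bar A}\tau)_B,\alpha\ra .
\label{dbar}
\end{align}
The first of these is Gray's identity \cite{gr}. Taking
$a=\alpha+\bar\alpha$, so that $Ja=i\alpha-i\bar\alpha$, gives its real
form
\begin{equation}\label{grayreal}
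2|\tau^*a|^2=\la\cR a,a\ra+\la\cR(Ja),Ja\ra,\qquad a\in\fm .
\end{equation}

\begin{lemm}\label{invariance}
Let $J$ be an AK structure on a symmetric space.
\begin{itemize}
\item[(i)] If $\cR\le0$, or if the image $\fk$ of $\cR$ commutes with $J$
at every point, then $J$ is parallel.
\item[(ii)] Suppose that $\cR\ge0$. If, at some point, $b\in\fk$ is
orthogonal to $\nabla_UJ$ for all $U$, then $b$ commutes with $J$.
\end{itemize}
\end{lemm}

\begin{proof}
In both cases of (i) the right-hand side of (\ref{grayreal}) is
non-positive, so $\tau=0$. In (ii) we have $\tau^*b_\fm=0$ by (\ref{type}).
Then (\ref{grayreal}) gives $\cR b_\fm=0$, that is, $b_\fm\perp\fk$. Hence
$|b_\fm|^2=\la b_\fm,b\ra=0$.
\end{proof}

\medskip
Now let $M$ be as in Theorem \ref{factor}. It suffices to treat the de Rham
factors of its universal cover one at a time. We may therefore suppose that
$X$ is either the Euclidean factor or a non-flat irreducible symmetric
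space. After passing to a finite cover of $M$, the deck transformations
preserve the splitting $X\times Y$ and, in the second case, act on $X$
through the identity component of its isometry group. Then $TX$, $TY$ and
the ideals of the holonomy algebra $\fk$ of $X$ define parallel bundles on
$M$.

Split the K\"ahler form into its pure and mixed parts,
\[
\omega=\omega_X+\mu+\omega_Y,\qquad \mu\in T^*X\otimes T^*Y .
\]
For an ideal $\fh$ of $\fk$, let $\omega_\fh$ be the orthogonal projection
of $\omega$ on $\fh$. Fix $y\in Y$, and let $(s_j)$ be orthonormal linear
coordinates on the Euclidean space $F=T_yY$. Along $X\times\{y\}$ we write
$\mu=\sum\mu_j\wedge ds_j$, where the $\mu_j$ are 1-forms on $X$. The
following lemma is the only place where the volume of $M$ plays a role.

\begin{lemm}\label{harmonic}
The forms $\omega_X$, $\omega_\fh$ and $\mu_j$ are closed and coclosed on
$X$, and each $\mu_j$ has constant length. The restriction of $J$ to
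$X\times\{y\}$, extended by the translations of $F$, is an AK structure
$J^y$ on the symmetric space $X\times F$.
\end{lemm}

\begin{proof}
The form $\omega$ is closed, and it is coclosed because
$*\omega=\omega^{n-1}/(n-1)!$. A parallel endomorphism $P$ of
$\Lambda^2T^*M$ commutes with the Hodge Laplacian \cite{ch}. Indeed, it
commutes with $\nabla^*\nabla$ and with the action of the holonomy algebra,
from which the Weitzenb\"ock term is built. Thus $\Delta(P\omega)=0$. The
form $P\omega$ is bounded, hence square integrable. As $M$ is complete, it
is closed and coclosed \cite{av}.

This applies to $\omega_X$, $\mu$, $\omega_Y$ and $\omega_\fh$. Each has
pure bidegree on $X\times Y$, so it is annihilated by the differential and
the codifferential of each factor separately. This gives the first
assertion. It also shows that $\omega_Y$ is constant along $X\times\{y\}$.
Therefore $|\mu_j|^2=1-|\omega_Y(\partial_{s_j},\cdot)|^2$ is constant, and
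the K\"ahler form $\omega_X+\sum\mu_j\wedge ds_j+\omega_Y(y)$ of $J^y$ is
closed.
\end{proof}

Since $\nabla_UJ=\nabla_UJ^y$ for $U$ tangent to $X\times\{y\}$, our task
is to prove that $J^y$ is parallel. If $X$ is Euclidean or of compact type,
this follows from Lemma \ref{invariance}(i). \emph{From now on $X$ is
irreducible and of non-compact type.} We denote by $\fp$ its tangent space
at a point.

\medskip
The next lemma is a vanishing statement in the tradition of Matsushima
\cite{ma}. It also follows from Galaev's computation of the weak curvature
tensors of holonomy algebras \cite{ga}. We give a direct proof.

\begin{lemm}\label{list}
Let $\fh$ be a simple ideal of $\fk$, and let $\sigma$ be a closed and
coclosed 2-form on $X$ which lies in $\fh$ at every point. Then $\sigma$ is
parallel, unless $X$ and $\fh$ appear in one line of the following table.
\[
\begin{array}{|l|l|l|}
\hline
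X&\fk&\fh\\
\hline\hline
\RR H^q,\ q\ge3&\fso(q)&\text{any simple ideal}\\
\hline
\CC H^q,\ q\ge2&\RR\oplus\fsu(q)&\fsu(q)\\
\hline
\HH H^q,\ q\ge2&\fsp(1)\oplus\fsp(q)&\fsp(q)\\
\hline
\end{array}
\]
\end{lemm}

\begin{proof}
Suppose that $S=\nabla\sigma\in\fp^*\otimes\fh$ is non-zero at some point.
If $(e_i)$ is an orthonormal basis of $\fp$, the hypotheses read
\[
g(S_UV,Z)+g(S_VZ,U)+g(S_ZU,V)=0,\qquad \sum_iS_{e_i}e_i=0 .
\]
Take $V=e_i$ and $Z=he_i$, with $h\in\fh$, and sum over $i$. The second and
third terms have the same sum, and we find
\[
\la S_U,h\ra=-\sum_ig(S_{e_i}he_i,U)=\sum_ig([h,S_{e_i}]e_i,U).
\]
Write $S=\sum v_a\otimes h_a$, where $(h_a)$ is an orthonormal basis of
$\fh$ and $v_a\in\fp$. The last equation becomes
$v_b=\sum_a[h_b,h_a]v_a$. Equivalently,
\[
\mathcal BS=S,\qquad\text{where}\quad
\mathcal B=-\sum_ch_c\otimes\mathrm{ad}\,h_c .
\]
In terms of the Casimir operators of $\fh$, we have
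$2\mathcal B=C_{\fp\otimes\fh}-C_\fp-C_\fh$. On a tensor product of two
irreducible modules, the Casimir operator is largest on the Cartan product.
The largest eigenvalue of $\mathcal B$ is therefore $(\lambda,\beta)$,
where $\beta$ is the highest root of $\fh$ and $\lambda$ is one of the
highest weights of $\fp_\CC$.

Let $H$ be the coroot of $\beta$. Let the integers $m_j$ be its eigenvalues
on $\fp_\CC$, repeated with multiplicity, and let $m$ be the largest. Our
normalization gives $|H|^2=\frac12\sum m_j^2$, so
\[
1\le(\lambda,\beta)=\frac{2\lambda(H)}{|H|^2}\le\frac{4m}{\sum m_j^2}.
\]
Since $\sum m_j^2\ge2m^2$, either $m=2$ and $\sum m_j^2=8$, or $m=1$ and
$\sum m_j^2\le4$. Consider the compact three-dimensional subgroup $Q$ of
the isotropy group attached to $\beta$. We have shown that $Q$ acts on some
subspace $W\subset\fp$ as $SO(3)$ on $\RR^3$ or as $SU(2)$ on $\RR^4$, and
trivially on $W^\perp$. In both cases it is transitive on the unit sphere
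of $W$.

We claim that $X$ has rank one. Choose a unit vector $x\in W$ and a maximal
abelian subspace $\fa\subset\fp$ containing it. As $\fa$ is orthogonal to
$\fk x\supset W\cap x^\perp$, we have $\fa=\RR x\oplus\fa'$ with
$\fa'\subset W^\perp$. Applying $Q$ to $[x,\fa']=0$ gives $[W,\fa']=0$. Let
$\nu$ be a restricted root which does not vanish on $\fa'$. Its root space
$\fp_\nu$ is then orthogonal to $W$, and so is fixed pointwise by $Q$.
Using an element of $Q$ which sends $x$ to $-x$, we get
$\nu(x+x')^2=\nu(-x+x')^2$ for all $x'\in\fa'$. Hence $\nu(x)=0$. Every
restricted root thus vanishes on $x$ or on $\fa'$. The root system is
irreducible, so $\fa'=0$, as claimed.

In rank one, the only pairs missing from the table are $\fsp(1)$ for
$\HH H^q$, $q\ge2$, and $\mathfrak{spin}(9)$ for the Cayley plane. For them
$m=1$, and $\sum m_j^2$ equals $4q$ and $8$ respectively. This contradicts
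$\sum m_j^2\le4m$.
\end{proof}

\begin{prop}\label{commute}
The structure $J^y$ commutes with the centre of $\fk$ and with every simple
ideal which is not in the table. In particular, it is parallel if $X$ is
not in the table.
\end{prop}

\begin{proof}
Let $\fh$ be the centre or such an ideal. We first check that $\omega_\fh$
is parallel on $X$. For a simple ideal this follows from Lemmas
\ref{harmonic} and \ref{list}. If the centre is non-zero, it is spanned by
a parallel complex structure $I$ of $X$. Then $\omega_\fh=uI$ for a
function $u$, and $\delta\omega_\fh=0$ gives $du=0$.

Consequently $\la\nabla_UJ^y,b\ra=\la\nabla_U\omega_\fh,b\ra=0$ for all
$b\in\fh$ and all $U$. We conclude by Lemma \ref{invariance}, applied to
$X\times F$.
\end{proof}

\section{Structures with values in the isotropy algebra}

For the three families in the table, we shall find that $J^y$ preserves
$TX$ and that its restriction is itself an element of $\fk$. The purpose of
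this section is to rule this out, unless $J^y$ is parallel.

\begin{prop}\label{key}
Let $\fh$ be a simple ideal of $\fk$. No open subset of $X$ carries an AK
structure of the form
\[
J=\xi+\epsilon I ,
\]
where $\xi$ is a section of $\fh$, $I$ is a parallel complex structure and
$\epsilon$ is a constant with $|\epsilon|<1$. When $X$ is not Hermitian,
the term $\epsilon I$ is to be omitted.
\end{prop}

Suppose that $J$ is such a structure. The idea is that $\tau$ identifies a
subbundle $D$ of $T$ with a bundle of Lie algebra elements, so that the
curvature of $D$ can be computed in two ways. In dimension 4, a topological
form of this identification was used by Armstrong \cite{ar1}.

For $b\in\fso(T)$ we have $[J,b]=2Jb_\fm$. On $\fk$, the operator
$\mathrm{ad}\,J=\mathrm{ad}\,\xi$ preserves $\fh$ and vanishes on the other
ideals. Hence
\[
\fk=(\fk\cap\fu)\oplus\fn,\qquad\text{where}\quad\fn=\fh\cap\fm=J\fn .
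\]
The bundle $\fn$ is non-zero, because $\xi\ne0$ and $\fh$ is simple. The
operator $\cR$ is a constant $c>0$ on $\fh$. It vanishes on the orthogonal
complement of $\fn$ in $\fm$, which is orthogonal to $\fk$. In particular
$\cR$ preserves $\fm$, and by (\ref{grayreal}), $\tau\tau^*$ is $c$ times
the orthogonal projection on $\fn$.

Set $D=(\ker\tau)^\perp$, and give $\fn$ the complex structure
$ja=-Ja=-\frac12[\xi,a]$. By (\ref{type}), $D$ is $J$-invariant, and
\begin{equation}\label{iso}
c^{-1/2}\tau:(D,J)\longrightarrow(\fn,j)
\end{equation}
is a unitary isomorphism. Both sides carry unitary connections. On $D$ we
take the orthogonal projection $\nabla^D$ of $\nb$. The bundle $\fn$ is
preserved by $\nb$ itself: indeed $\nb$ preserves $\fm$, and it preserves
$\fh$ because $\tau$ takes values in $\fh$.

\begin{lemm}\label{parallel}
The isomorphism (\ref{iso}) is parallel.
\end{lemm}

\begin{proof}
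As $\cR$ preserves $\fm$, the left-hand side of (\ref{dbar}) vanishes. Thus
$(\nb_{\bar A}\tau)_B=0$ for $A,B\in T^{1,0}$. If $B$ is a section of
$D^{1,0}$, this gives
\[
\nb_{\bar A}(\tau_B)=\tau(\nb_{\bar A}B)=\tau(\nabla^D_{\bar A}B),
\]
since $\tau$ vanishes on $D^\perp$. The two connections therefore have the
same $(0,1)$-part. Their difference is a 1-form with skew-Hermitian values,
so it is zero.
\end{proof}

For a unitary connection with curvature $\Omega$ on a bundle with complex
structure $j$, we call
$\gamma=i\tr_\CC\Omega=\frac12\tr_\RR(j\Omega)$ its Ricci form. To any AK
structure we attach the semi-positive $(1,1)$-form
$\phi_J(U,V)=\la\tau_{JU},\tau_V\ra$. By (\ref{type}),
\begin{equation}\label{bracket}
\la[\tau_U,\tau_V],J\ra=2\la J\tau_U,\tau_V\ra=-2\phi_J(U,V).
\end{equation}
Then (\ref{Ru}) gives the classical expression for the Ricci form of $\nb$:
\begin{equation}\label{ricci}
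\gamma_J=-\la\bar R,J\ra=-\cR J-2\phi_J .
\end{equation}
Let $\omega_D$ be the restriction of $\omega$ to $D$, extended by zero, and
let $\gamma_D$ be the Ricci form of $\nabla^D$.

\begin{lemm}\label{negative}
The form $\omega_D$ is closed, and $\la\gamma_D,\omega_D\ra<0$.
\end{lemm}

\begin{proof}
Since (\ref{iso}) is an isometry, $\phi_J=c\,\omega_D$. The form
$\cR J=cJ+\epsilon(\cR I-cI)$ is the sum of $c\,\omega$ and a parallel
form, so it is closed. As $\gamma_J$ is closed, (\ref{ricci}) shows that
$d\omega_D=0$.

Define $J'$ to be $J$ on $D$ and $-J$ on $D^\perp$. Its K\"ahler form is
$2\omega_D-\omega$, so $J'$ is a second AK structure compatible with $g$.
The connections that $J$ and $J'$ induce on $D^{1,0}$ coincide, both being
the orthogonal projection of the Levi-Civita connection. For the same
reason, the connections induced on the $(1,0)$-parts of $D^\perp$ are
complex conjugate. The connection on the determinant of an orthogonal sum
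is the tensor product of those obtained by projecting on the summands.
Hence
\[
\gamma_J=\gamma_D+\gamma_{D^\perp},\qquad
\gamma_{J'}=\gamma_D-\gamma_{D^\perp}.
\]
Applying (\ref{ricci}) to both structures, we obtain
\[
\gamma_D=-\cR\omega_D-\phi_J-\phi_{J'} .
\]
Now $\la\cR\omega_D,\omega_D\ra\ge0$ and
$\la\phi_J,\omega_D\ra=c|\omega_D|^2>0$. Finally
$\la\phi_{J'},\omega_D\ra\ge0$, because $J'=J$ on $D$.
\end{proof}

\begin{lemm}\label{positive}
The Ricci form $\gamma_\fn$ of $(\fn,j,\nb)$ satisfies
$\la\gamma_\fn,\omega_D\ra>0$.
\end{lemm}

\begin{proof}
By (\ref{Ru}), the element $b=\bar R(U,V)$ lies in $\fk\cap\fu$. The
curvature of $\fn$ is $\mathrm{ad}\,b$. As $\mathrm{ad}\,\xi$ vanishes on
$\fh\cap\fu$,
\[
\gamma_\fn(U,V)
=-\tfrac14\tr_\fh(\mathrm{ad}\,\xi\circ\mathrm{ad}\,b)
=\kappa\la b,\xi\ra ,
\]
where $\kappa>0$ because the Killing form of $\fh$ is a negative multiple
of $\la\cdot,\cdot\ra$. Since $[\tau_U,\tau_V]\in\fh$, we may replace $J$
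by $\xi$ on the left of (\ref{bracket}). Then (\ref{Ru}) gives
\[
\gamma_\fn=\kappa(\cR\xi+2\phi_J)=\kappa c\,(\xi+2\omega_D).
\]
For every vector $U$ we have
$g(\xi U,JU)=|U|^2-\epsilon g(IU,JU)\ge0$. So $\la\xi,\omega_D\ra\ge0$, and
the lemma follows.
\end{proof}

Lemma \ref{parallel} gives $\gamma_D=\gamma_\fn$, which is incompatible
with Lemmas \ref{negative} and \ref{positive}. Proposition \ref{key} is
proved.

\section{The real and quaternionic hyperbolic spaces}

We return to the structure $J^y$ of Lemma \ref{harmonic}. If it preserves
$TX$, its restriction $J_X$ is an AK structure on $X$, since $\omega_X$ is
closed.

\begin{prop}\label{real}
The factor $X$ cannot be $\RR H^q$ with $q\ge3$.
\end{prop}

\begin{proof}
Normalize the curvature to $-1$. Suppose that some $\mu_j$ is non-zero. By
Lemma \ref{harmonic}, it is a constant multiple of $df$, where $f$ is
harmonic and $|df|=1$. The level sets of $f$ are then parallel minimal
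hypersurfaces, and in particular they are isoparametric. By Cartan's
theorem \cite{ca}, an isoparametric hypersurface of $\RR H^q$ is either
umbilic or has exactly two principal curvatures, whose product is $1$. If
it is minimal, it is therefore totally geodesic. Hence $df$ is parallel,
which is impossible.

So $\mu=0$ and $J^y$ preserves $TX$. In particular $q$ is even. If $q\ge6$,
then $J_X$ is a section of the simple algebra $\fk=\fso(q)$. If $q=4$, it
is self-dual or anti-self-dual, and is thus a section of one of the two
simple ideals of $\fso(4)$. Both cases contradict Proposition \ref{key}.
\end{proof}

\begin{prop}\label{quaternionic}
The factor $X$ cannot be $\HH H^q$ with $q\ge2$.
\end{prop}

\begin{proof}
By Proposition \ref{commute}, $J^y$ commutes with $\fsp(1)$. It therefore
preserves $TX$, which is the image of any non-zero element of $\fsp(1)$.
Moreover $J_X$ lies in the centralizer of $\fsp(1)$ in $\fso(4q)$, which is
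the simple ideal $\fsp(q)$. This contradicts Proposition \ref{key}.
\end{proof}

\section{The complex hyperbolic space}

Here $X=\CC H^q$ with $q\ge2$, and $I$ is its parallel complex structure.
The algebra $\fk=\RR I\oplus\fsu(q)$ is the centralizer of $I$ in
$\fso(2q)$.

\begin{lemm}\label{commuting}
An AK structure $J$ on a connected open subset of $\CC H^q$ which commutes
with $I$ is equal to $\pm I$.
\end{lemm}

\begin{proof}
We have $J=\xi+\epsilon I$, with $\xi\in\fsu(q)$ and
$\epsilon=-\tr(IJ)/2q$. As $IJ$ is an involution, $\epsilon$ is constant,
and $|\epsilon|<1$ unless $J=\pm I$. Apply Proposition \ref{key}.
\end{proof}

\begin{prop}\label{complex}
If $X=\CC H^q$, then $J^y$ is parallel.
\end{prop}

\begin{proof}
By Proposition \ref{commute}, $J^y$ commutes with $I$, extended by zero on
$F$. It thus preserves $TX$, and $J_X=\pm I$ by Lemma \ref{commuting}. Its
restriction to $F$ is constant.
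\end{proof}

This is all that the theorems require. For this space, however, the
commutation can also be obtained without any global hypothesis. For $q=2$,
compare \cite{ar2}.

\begin{prop}\label{local}
The only AK structures compatible with the metric on a connected open
subset of $\CC H^q$ are $\pm I$.
\end{prop}

\begin{proof}
Normalize the holomorphic sectional curvature to $-4$, so that
$\cR a=2a_\fk+2\la a,I\ra I$. By Lemma \ref{commuting}, it is enough to
reach a contradiction on an open set where $[I,J]\ne0$.

The symmetric operator $-\frac12(IJ+JI)$ commutes with $I$ and $J$. Write
its eigenvalues as $\cos\theta$. On the sum $T_0$ of the eigenspaces with
$\sin\theta=0$, the two structures commute. On any other eigenspace,
$J=\cos\theta\,I+\sin\theta\,I'$, where $I'$ is a complex structure
anticommuting with $I$. So $T_1=T_0^\perp$ has dimension $4k$, with
$k\ge1$.

We first bound $k$ by a rank argument, as in \cite{ol}. Let $V_0$ and $V_1$
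be the $(1,0)$-parts of $T_0$ and $T_1$ for $J$. Then $V_1$ is the graph of
an isomorphism between the two eigenspaces of $I$ in $T_1\otimes\CC$. It
follows that $\Lambda^2V_1\oplus(V_0\otimes V_1)$ projects injectively to
$\fk_\CC$. The Hermitian form $\la\cR\bar\alpha,\alpha\ra$ is therefore
positive definite on this space. By (\ref{gray}) it has rank at most $q$.
Hence $k(2k-1)+2k(q-2k)\le q$, that is,
\[
k(2k-3)+(2k-1)(q-2k)\le0 .
\]
So $k=1$, and there is a single angle $\theta$.

The function $u=\la J,I\ra$ differs from $2\cos\theta$ by a locally
constant integer. It is harmonic, because parallel projections commute with
the Laplacian. Let $I_1$ and $J_1$ be the restrictions of $I$ and $J$ to
$T_1$, extended by zero. Then $I_\fm=I_1-\cos\theta\,J_1$, whose projection
on $\fk$ is $\sin^2\theta\,I_1$, while $JI_\fm=\frac12[J,I]$ is orthogonal
to $\fk$. Since $\la\cR I_1,I_1\ra=12$, equations (\ref{type}) and
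(\ref{grayreal}) give
\[
|du|^2=4|\tau^*I_\fm|^2=24\sin^4\theta .
\]
Define $r$ by $\cos\theta=\tanh(\sqrt6\,r)$. Then $|dr|=1$, so the gradient
lines of $r$ are geodesics. The equation $\Delta u=0$ says that, along each
of them, the volume element of the level sets is proportional to
$\cosh^2(\sqrt6\,r)$. This volume element is also a determinant of normal
Jacobi fields. In a parallel frame, these fields are combinations of
$e^{\pm r}$ and $e^{\pm2r}$, so the determinant is a Laurent polynomial in
$e^r$. As $2\sqrt6$ is not an integer, we have a contradiction.
\end{proof}

\section{Locally homogeneous Einstein spaces}

Every possible factor $X$ has now been examined. The structure $J^y$ is
parallel when $X$ is Euclidean or of compact type (Lemma
\ref{invariance}), when it is of non-compact type and outside the table
(Proposition \ref{commute}), and when it is complex hyperbolic (Proposition
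\ref{complex}). The other two lines of the table do not occur (Propositions
\ref{real} and \ref{quaternionic}). Since $y$ was arbitrary, Theorem
\ref{factor} is proved, and with it Theorem \ref{symmetric}.

Finally, let $(M,g,J)$ be a compact AK manifold, with $g$ Einstein and
locally homogeneous. If the scalar curvature is non-negative, $J$ is
K\"ahler by Sekigawa's theorem \cite{se}. Otherwise we use a result of
B\"ohm and Lafuente \cite{bola}, a consequence of their proof of the
Alekseevskii conjecture: \emph{a compact locally homogeneous Einstein
manifold of negative scalar curvature is locally symmetric}. Theorem
\ref{symmetric} then applies, and Theorem \ref{goldberg} follows.

\end{document}
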